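\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ta{\theta}
\newcommand\om{\omega}
\newcommand\cJ{\mathcal{J}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fe{\mathfrak{e}}
\newcommand\Ja{J^{(\alpha)}}

\title{Class expansion and commutation\\ of Jack-deformed Jucys-Murphy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the class expansion of any symmetric function in deformed Jucys-Murphy operators, for any value of the Jack parameter $\al$. We then prove that such operators can be chosen to commute only when $\al=2$ or $\al=1/2$. This disproves a conjecture of Coulter and Do. For one-row Hall-Littlewood functions we also determine Lassalle's generating function.
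\end{abstract}

\section{Introduction}

The Jucys-Murphy elements $J_i=(1\,i)+\cdots+(i-1\,\,i)$ commute in the group algebra of $S_n$, and their symmetric functions are central~\cite{Ju}. Writing $C_\mu$ for the class sums, $\ta^\la_\mu$ for the central characters and $A_\la$ for the contents of $\la$, the same coefficients appear in
\begin{equation}\label{two}
f(J_1,\ldots,J_n)=\sum_{|\mu|=n}a_\mu(n)\,C_\mu
\qquad\textrm{and}\qquad
f(A_\la)=\sum_{|\mu|=n}a_\mu(n)\,\ta^\la_\mu .
\end{equation}
The second equation keeps a meaning when $\ta^\la_\mu$ is a coefficient of a Jack polynomial with parameter $\al$.

After the cases $f=e_k$~\cite{Ju} and $f=p_k$~\cite{LT}, Lassalle~\cite[Theorem 8.1]{La} characterized $a_\mu(n)$ by recurrence relations when $f=P_k(z)$ is a one-row Hall-Littlewood function. He left two problems open. One is to find the generating function of the solution. The other is to give a meaning to the first equation \eqref{two} for general $\al$. Besides $\al=1$, this was understood only for $\al=2$ and $\al=1/2$, through the odd Jucys-Murphy elements of $S_{2n}$~\cite{Mat}.

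The second equation has since been much studied. F\'eray~\cite{F} found simpler recurrences for $f=h_k$, and their Jack version was proved in~\cite{BCD}. Chapuy and Do{\l}\k{e}ga~\cite{CD} treated general weight functions by enumerating non-orientable constellations, and obtained positivity in $\be=\al-1$. Integrality was studied by Ben Dali~\cite{B}.

As for the first equation, Coulter and Do~\cite{CoD} introduced operators $\cJ_1,\ldots,\cJ_n$ on perfect matchings, which deform the odd Jucys-Murphy elements, and related them to $h_k$ and $P_k(z)$. They conjectured that these operators commute on the subspace generated by the identity matching $\fe$, have there an eigenbasis indexed by standard tableaux, and reproduce the Jack theory for every $f$~\cite[Conjectures 5.4, 5.7 and 5.8]{CoD}. They checked this for $n\le5$. Closely related operators are considered by Fesler, Hahn, Karev and Markwig~\cite{FHKM}.

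Here we decide these conjectures, working with a large family of operators which contains those of Coulter and Do. On the positive side we prove that
\[f(\cJ_1,\ldots,\cJ_n)\,\fe=\sum_{|\mu|=n}a_\mu(n)\,C_\mu\]
for \textit{every} symmetric function $f$ and \textit{every} $\al>0$, provided monomials are written with decreasing indices (Theorem~\ref{main}). Lassalle's recurrences are thereby replaced by a formula without signs (Theorem~\ref{walks}).

One would like to remove the ordering convention, and to replace $\fe$ by an arbitrary class. We show that neither is possible. For $n\ge6$ the family contains operators commuting on the subspace generated by $\fe$ \textit{if and only if} $\al=2$ or $\al=1/2$, and those of Coulter and Do commute there only for $\al=2$ (Theorem~\ref{nogo}). Thus, within this family, the two exceptional values noticed by Lassalle are the only ones. Moreover for $n=12$ and generic $\al$, the operator $\sum_i\cJ_i^6$ does not preserve the span of the classes (Theorem~\ref{noaction}). Both counterexamples are verified by hand.

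Section 2 fixes the notations, and Section 3 establishes a branching rule. The class expansion follows in Section 4. Section 5 solves Lassalle's first problem. The two negative results occupy Sections 6 and 7.

\section{Generalities and notations}

Throughout, $\al$ is a positive real number and $\be=\al-1$. For partitions and symmetric functions we follow~\cite{Ma}. The partition $\overline{\rho}$ is $\rho$ without its parts $1$.

\subsection{Jack polynomials}

We give the node $(i,j)$ the content $\al(j-1)-(i-1)$, which is $\al$ times the content used in~\cite[Section 11]{La}. Let $A_\la$ be the alphabet of contents of $\la$, and $d_\la$ their sum. We write $\la\nearrow\nu$ when $\nu$ is $\la$ with one more node, and $c(\nu/\la)=d_\nu-d_\la$. The nodes which can be added to a partition have distinct contents. So do those which can be removed.

We need three classical properties of the Jack polynomials $\Ja_\la=\sum_\mu\ta^\la_\mu\,p_\mu$, see~\cite{S} and~\cite[Section VI.10]{Ma}.
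\begin{itemize}
\item[(a)] They form an orthogonal basis for the scalar product $(p_\mu,p_\nu)=\delta_{\mu\nu}z_\mu\al^{l(\mu)}$, and $\ta^\la_{1^n}=1$. We put $j_\la=(\Ja_\la,\Ja_\la)$.
\item[(b)] The product $p_1\Ja_\la$ is a linear combination of the $\Ja_\nu$ with $\la\nearrow\nu$.
\item[(c)] We have $\Delta\Ja_\la=d_\la\Ja_\la$, where $\partial_r=\partial/\partial p_r$ and
\[\Delta=\frac12\sum_{r,s\ge1}\Big((r+s)\,p_rp_s\,\partial_{r+s}+\al\,rs\,p_{r+s}\,\partial_r\partial_s\Big)+\be\sum_{r\ge1}\binom r2p_r\,\partial_r .\]
\end{itemize}

\subsection{Matchings}

To each letter $k\in\{1,\ldots,n\}$ we attach two \textit{ends} $k^+=2k-1$ and $k^-=2k$. Let $M_n$ be the set of perfect matchings of the $2n$ ends, and $\fe$ the matching pairing each $k^+$ with $k^-$. The union of $\fm\in M_n$ and $\fe$ consists of $l(\fm)$ cycles. Their lengths, counted in letters, form the \textit{type} of $\fm$. There are $2^{n-l(\mu)}n!/z_\mu$ matchings of type $\mu$. A letter alone in its cycle is \textit{fixed}.

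An \textit{orientation} of $\fm$ is a choice of direction on each cycle. Every letter then has an entry and an exit. We write $k$ if the entry is $k^+$, and $\bar k$ otherwise, so that a cycle becomes a cyclic word $(W)$. The opposite direction gives $(\overline W)$, where $\overline W$ is $W$ read backwards with barred and unbarred letters exchanged. Erasing the bars, an oriented matching defines a permutation in $S_n$.

Let $V_n$ be the space of real functions on $M_n$, a matching being identified with its characteristic function. Let $C_\mu$ be the sum of the matchings of type $\mu$. The linear combinations of the $C_\mu$ are called \textit{central}, and form a space $Z_n$. Adding a fixed letter embeds $M_{n-1}$ in $M_n$, hence $V_{n-1}$ in $V_n$.

\subsection{The operators}

For $a<i$ and $\epsilon=\pm$, the transposition $(a^\epsilon\,i^+)$ acts on $M_n$. We call this a \textit{move with root} $i$. Orient the cycle of $i$ so that $i$ is unbarred, and let $x$ stand for $a$ or $\bar a$. If $a$ and $i$ lie in the same cycle, the two moves are
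\begin{equation}\label{cut}
\textrm{a cut}\quad(iAxB)\to(iA)(xB),\qquad\textrm{and a twist}\quad(iAxB)\to(iAx\overline B).
\end{equation}
Otherwise they are two joins
\begin{equation}\label{join}
(iA)(xB)\to(iAxB),\qquad(iA)(xB)\to(iA\bar x\overline B).
\end{equation}
In both cases the first move exchanges $i^+$ with the entry of $x$, and the second with its exit.

A \textit{system of weights} $\om$ assigns $1$ to each cut, $\be$ to each twist, and to the two joins \eqref{join} any two real numbers with sum $\al$. These numbers may depend arbitrarily on $\fm$, $a$ and $i$. Such rules go back to the measures of non-orientability of maps, see~\cite{CD}. For $F\in V_n$ we define
\[(\cJ_iF)(\fm)=\sum_{a<i}\ \sum_{\epsilon=\pm}\om(\fm;a^\epsilon,i^+)\,F\big((a^\epsilon\,i^+)\fm\big).\]
For $i\le k\le n$ the operator $\cJ_i$ preserves $V_k$, and its restriction is again of this form. Two systems are of special interest.

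\textit{(i)} The \textit{balanced} operators give each join the weight $\al/2$. Up to normalization they are the operators of~\cite{FHKM}.

\textit{(ii)} The \textit{Coulter-Do} operators are obtained by selecting one orientation of each matching, the entries and exits being the two ``charges'' of~\cite{CoD}. A move has weight $1$ if it exchanges two entries or two exits, and $\be$ otherwise. Our arguments do not depend on the selection rule.

\section{The branching rule}

\subsection{Commutators}

Let $K_i$, $T_i$ and $G_i$ be the operators defined like $\cJ_i$ by summing only over cuts, twists and joins respectively, all with weight $1$. Their sum is the action of the element $J_{2i-1}$ of the group algebra of $S_{2n}$, so these sums commute. Since the three kinds of moves change $l(\fm)$ by $1$, $0$ and $-1$, the commutation relation splits into
\begin{equation}\label{split}
\begin{gathered}
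{}[K_i,K_j]=[G_i,G_j]=0,\qquad[K_i,T_j]+[T_i,K_j]=[G_i,T_j]+[T_i,G_j]=0,\\
[K_i,G_j]+[G_i,K_j]+[T_i,T_j]=0 .
\end{gathered}
\end{equation}
The balanced operators $K_i+\be T_i+\frac{\al}{2}G_i$ therefore satisfy
\begin{equation}\label{comm}
[\cJ_i,\cJ_j]=\Big(\be^2-\frac\al2\Big)[T_i,T_j]=(\al-2)\Big(\al-\frac12\Big)[T_i,T_j].
\end{equation}
As the inverse of a cut is a join, they are self-adjoint for the scalar product
\[\langle F,F'\rangle=\sum_{\fm\in M_n}(\al/2)^{n-l(\fm)}F(\fm)F'(\fm).\]
This scalar product is compatible with $V_{n-1}\subset V_n$, and $\|\fe\|=1$.

\subsection{Pointed functions}

We call $F\in V_n$ \textit{pointed} if $F(\fm)$ depends only on the type of $\fm$ and on the length of the cycle containing $n$. The space $W_n$ of pointed functions contains $Z_{n-1}$ and $Z_n$. We regard a central function as the linear form $p_\mu\mapsto F(\mu)$ on symmetric functions of degree $n$, and put $D_k=\cJ_1+\cdots+\cJ_k$.

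\begin{lem}\label{pointed}
The operators $D_{n-1}$ and $D_n$ preserve $W_n$. Their restrictions do not depend on the weights, are self-adjoint and commute. For $F\in Z_n$ we have $D_nF=F\circ\Delta\in Z_n$.
\end{lem}
\begin{proof}
A pointed function $F$ depends only on the partition of the letters into cycles. It takes equal values after the two joins \eqref{join}, so we may assume the weights to be balanced.

If the cycle of $n$ has length $r+1$, the moves with root $n$ are $r$ twists, one cut detaching $s$ letters for each $s=1,\ldots,r$, and two joins for each letter of another cycle. Hence $\cJ_nF$ is pointed.

Next, $D_{n-1}F(\fm)$ is a sum over the pairs $\{a,i\}$ not containing $n$. The cut in \eqref{cut} produces cycles of lengths $|A|+1$ and $|B|+1$, and if $n$ is present it stays with its segment $A$ or $B$. This description is insensitive to the bars, to the orientation, and to the exchange of $a$ with $i$. The same is clear for twists and joins. So the sum over all pairs is pointed.

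For central $F$ we sum in this way over all pairs of letters. A cycle of length $t$ contributes $\binom t2$ twists and the cuts $\frac t2\sum_{r+s=t}p_rp_s$. Two cycles of lengths $r,s$ are joined with total weight $\al rs$. These are the terms of $\Delta$.

Finally twists preserve the partition of the letters into cycles. On functions of this partition, $T_i$ is thus the multiplication by the number of letters $a<i$ in the cycle of $i$. Hence $[T_i,T_n]F=0$, and \eqref{comm} gives $[D_{n-1},\cJ_n]F=0$.
\end{proof}

\subsection{Eigenvectors}

For $\la\vdash n$ let $w_\la\in Z_n$ be the linear form giving the coefficient of $\Ja_\la$, that is $w_\la(\mu)=z_\mu\al^{l(\mu)}\ta^\la_\mu/j_\la$. From (a), (c) and Lemma~\ref{pointed} we get
\begin{equation}\label{w}
C_\mu=\sum_{\la\vdash n}\ta^\la_\mu\,w_\la,\qquad\fe=\sum_{\la\vdash n}w_\la,\qquad D_nw_\la=d_\la w_\la .
\end{equation}
Counting matchings by type gives $\langle w_\la,F\rangle=n!\,\al^nj_\la^{-1}F(\Ja_\la)$ for $F\in Z_n$. So the $w_\la$, $\la\vdash n$, are orthogonal.

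The restriction of $w_\nu\in Z_n$ to $M_{n-1}$ is the form $g\mapsto w_\nu(p_1g)$. By (b), for $\la\vdash n-1$ we have therefore $\langle w_\la,w_\nu\rangle=0$ unless $\la\nearrow\nu$.

\begin{prop}\label{branch}
There are vectors $w_{\la\nu}\in W_n$, indexed by the pairs $\la\nearrow\nu\vdash n$, such that
\[\cJ_nw_{\la\nu}=c(\nu/\la)\,w_{\la\nu},\qquad w_\la=\sum_{\nu}w_{\la\nu},\qquad w_\nu=\sum_\la w_{\la\nu}.\]
\end{prop}
\begin{proof}
Let $\Pi_d$ and $\Pi'_d$ be the orthogonal projections of $W_n$ onto the kernels of $D_{n-1}-d$ and $D_n-d$. They all commute. For $\la\nearrow\nu$ put
\[u_{\la\nu}=\Pi'_{d_\nu}w_\la,\qquad v_{\la\nu}=\Pi_{d_\la}w_\nu .\]
For fixed $\la$ the numbers $d_\nu$ are distinct, and for fixed $\nu$ so are the $d_\la$. Bessel's inequality gives
\[\sum_{\la\nearrow\nu}\|u_{\la\nu}\|^2\le\sum_\la\|w_\la\|^2=\|\fe\|^2=1,\qquad
\sum_{\la\nearrow\nu}\|v_{\la\nu}\|^2\le\sum_\nu\|w_\nu\|^2=1 .\]
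On the other hand $\langle u_{\la\nu},v_{\la\nu}\rangle=\langle\Pi_{d_\la}w_\la,\Pi'_{d_\nu}w_\nu\rangle=\langle w_\la,w_\nu\rangle$, whence
\[\sum_{\la\nearrow\nu}\langle u_{\la\nu},v_{\la\nu}\rangle=\sum_{\la\vdash n-1}\ \sum_{\nu\vdash n}\langle w_\la,w_\nu\rangle=\|\fe\|^2=1 .\]
It follows that $\sum\|u_{\la\nu}-v_{\la\nu}\|^2\le0$. Thus $u_{\la\nu}=v_{\la\nu}$, and we call this vector $w_{\la\nu}$. Every Bessel inequality above is then an equality, which gives the two decompositions. The eigenvalue of $\cJ_n=D_n-D_{n-1}$ is $d_\nu-d_\la$.
\end{proof}

\noindent\textit{Remark:} On $W_n$ the operator $\cJ_n$ is a transpose of the Lax operator of Nazarov and Sklyanin~\cite{NS}, and Proposition~\ref{branch} is a form of its known spectral decomposition, see also~\cite{MM}. We included this proof because it is short and explains the result by the commutation of the ordinary Jucys-Murphy elements.

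\section{Class expansion}

\subsection{The main formula}

For a polynomial $f(x_1,\ldots,x_n)$, let $f(\cJ_1,\ldots,\cJ_n)$ be obtained by replacing each monomial $x_1^{k_1}\cdots x_n^{k_n}$ with $\cJ_n^{k_n}\cdots\cJ_1^{k_1}$.

\begin{theo}\label{main}
For any $\al>0$, any system of weights and any symmetric function $f$, we have
\[f(\cJ_1,\ldots,\cJ_n)\,\fe=\sum_{\la\vdash n}f(A_\la)\,w_\la=\sum_{\mu\vdash n}a_\mu(n)\,C_\mu ,\]
where the $a_\mu(n)$ are defined by $f(A_\la)=\sum_\mu a_\mu(n)\,\ta^\la_\mu$ for all $\la\vdash n$.
\end{theo}
\begin{proof}
Let $g(x)=\sum_rt_rx^r$ be a polynomial and $g_\la=\prod_{c\in A_\la}g(c)$. Proposition~\ref{branch} gives
\[g(\cJ_k)\sum_{\la\vdash k-1}g_\la w_\la=\sum_{\la\nearrow\nu}g_\la\,g\big(c(\nu/\la)\big)\,w_{\la\nu}=\sum_{\nu\vdash k}g_\nu w_\nu .\]
By induction $g(\cJ_n)\cdots g(\cJ_1)\,\fe=\sum_{\la\vdash n}g_\la w_\la$. Extracting the coefficient of a monomial in the $t_r$, we obtain the first equality for each monomial symmetric function, hence for all $f$. The second follows from \eqref{w}.
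\end{proof}

Coulter and Do attach a vector $w_T$ to each standard tableau $T$. If $T$ has shape $\nu\vdash n$, and $T'$ of shape $\la$ is obtained by removing $n$, their recursion is $w_\emptyset=\fe$ and
\[w_T=L_{\la\nu}(\cJ_n)\,w_{T'},\qquad L_{\la\nu}(x)=\prod_{\la\nearrow\pi,\ \pi\ne\nu}\frac{x-c(\pi/\la)}{c(\nu/\la)-c(\pi/\la)} .\]
They conjectured the two following relations.

\begin{coro}
The vector $w_{T'}$ is the sum of the $w_T$ over the tableaux $T$ extending $T'$ by one node. The vector $w_\nu$ is the sum of the $w_T$ over the tableaux of shape $\nu$.
\end{coro}
\begin{proof}
Lagrange interpolation gives $\sum_\nu L_{\la\nu}=1$, hence the first relation. By induction on $n$, the second sum equals $\sum_\la L_{\la\nu}(\cJ_n)w_\la=\sum_\la w_{\la\nu}=w_\nu$.
\end{proof}

Their conjecture on the Laplace-Beltrami operator also holds. Indeed the map $C_\mu\mapsto p_\mu/z_\mu\al^{l(\mu)}$ sends $w_\la$ to $\Ja_\la/j_\la$, so it transforms $D_n$ into $\Delta$.

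\subsection{The coefficients}

A \textit{monotone walk} from $\fm$ is a sequence of moves leading from $\fm$ to $\fe$, whose roots weakly decrease, and whose joins all have the form $(a^+\,i^+)$. Its \textit{shape} is the partition formed by the multiplicities of its roots. Its \textit{weight} is $\al^j\be^t$, where $j$ counts joins and $t$ counts twists. It is \textit{full} if every letter occurs in at least one move.

\begin{theo}\label{walks}
Let $f=m_\kappa$ be a monomial symmetric function. The total weight $c_\rho$ of the full monotone walks of shape $\kappa$ from a matching of type $\rho$ depends only on $\rho$ and $\kappa$, and
\begin{equation}\label{stable}
a_\mu(n)=\sum_{\overline\rho=\overline\mu}c_\rho\binom{n-|\overline\rho|}{m_1(\rho)} .
\end{equation}
In particular $c_\rho\in\mathbb{N}[\al,\be]$ is homogeneous of degree $|\kappa|-|\rho|+l(\rho)$, when $\al$ has degree $2$ and $\be$ has degree $1$.
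\end{theo}
\begin{proof}
Apply Theorem~\ref{main}, giving the weight $\al$ to the joins $(a^+\,i^+)$ and $0$ to the joins $(a^-\,i^+)$. Then $a_\mu(n)$ is the total weight of the monotone walks of shape $\kappa$ from any $\fm$ of type $\mu$.

The letters not occurring in such a walk are fixed in $\fm$. Deleting them, and renumbering the others in increasing order, gives a full walk of the same shape and weight. So if $c(\fm)$ is the total weight of the full walks, we have $a_\mu(n)=\sum_Sc(\fm\setminus S)$, summed over the sets $S$ of fixed letters. By induction on $n$, $c(\fm)$ depends only on the type, and \eqref{stable} follows. Finally a walk from type $\rho$ with $j$ joins has $|\rho|-l(\rho)+j$ cuts, so that $|\kappa|=|\rho|-l(\rho)+2j+t$.
\end{proof}

\noindent\textit{Remark:} As recalled above, positivity in $\be$ is due to~\cite{CD}, and for $h_k$ and $P_k(z)$ an enumeration of this kind is in~\cite{CoD}.

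\section{Hall-Littlewood functions}

We have $P_k(z)=\sum_{|\kappa|=k}(1-z)^{l(\kappa)-1}m_\kappa$. So the coefficient $c^{(k)}_\rho$ associated with $P_k(z)$ enumerates the full monotone walks with $k$ moves, with a factor $1-z$ at each change of root. For instance $c^{(4)}_{(2)}=\be^3+2\al\be$, in agreement with the table of~\cite[Section 11]{La}.

For the rest of this section $\al=1$ and $z$ is an indeterminate. For $w\ge1$, the series $\phi_\rho$ and $\psi_\tau$ of~\cite[Section 9]{La} are defined by
\[\phi_\rho(t)=\sum_{k\ge1}c^{(k)}_\rho\frac{t^k}{k!},\qquad\sum_{|\rho|=w}\phi_\rho(t)\,z_\rho^{-1}p_\rho=\sum_{|\tau|=w}\psi_\tau(t)\,s_\tau .\]
The next statement solves the differential system (9.2) of~\cite{La}, and proves the properties found experimentally in Section 9.5 there. It rests on the usual character formula, as used for instance in~\cite{MN}. We denote by $H_\la$ the product of the hook lengths, and by $\dim(\tau/\la)$ the number of standard tableaux of shape $\tau/\la$.

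\begin{theo}
We have
\begin{equation}\label{psi}
\psi_\tau(t)=\sum_{\la\subset\tau}\frac{(-1)^{|\tau/\la|}\dim(\tau/\la)}{|\tau/\la|!\;H_\la}\,F_\la(t),
\end{equation}
where
\[(1-z)F_\la(t)=-1+\sum_{k\in\mathbb{Z}}\ \mathop{\mathrm{Res}}_{u=k}\ \frac{e^{ut}}u\prod_{c\in A_\la}\frac{u-zc}{u-c}.\]
For $\rho\vdash w$ and $1\le k<w$, the coefficient of $e^{kt}$ in $\phi_\rho(t)$ is a polynomial in $t$ and $z$ with the following properties.

(i) Its degree in $t$ is at most $d-1$, where $d$ is the largest integer with $d(d+k)\le w$. Equality holds for some $\rho\vdash w$. In particular it is free of $t$ for all $\rho\vdash w$ if and only if $k>w/2-2$.

(ii) It is divisible by $\prod_{j=1}^{k-1}(k-jz)$.

(iii) For fixed $w$ and $k$ it is a polynomial in the multiplicities $m_i(\rho)$ of degree at most $w-1-k$, when $m_i$ has degree $i$.
\end{theo}
\begin{proof}
For $\al=1$ we have $\Ja_\la/j_\la=s_\la/H_\la$. Theorem~\ref{main} and \eqref{stable} give, for any $f$,
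\[e^{p_1}\sum_\rho c_\rho\,z_\rho^{-1}p_\rho=\sum_\mu a_\mu(|\mu|)\,z_\mu^{-1}p_\mu=\sum_\la f(A_\la)\,s_\la/H_\la .\]
Multiplying by $e^{-p_1}$ and using Pieri's rule, we get \eqref{psi} with $F_\la=\sum_{k\ge1}P_k(A_\la;z)\,t^k/k!$. The residue formula then follows from
\[\prod_{c\in A_\la}\frac{u-zc}{u-c}=1+(1-z)\sum_{k\ge1}P_k(A_\la;z)\,u^{-k}.\]

If the content $k$ occurs $r\ge1$ times in $\la$, then $\la$ contains a rectangle with $r$ rows and $r+k$ columns. Hence $r\le d$, and each of the contents $1,\ldots,k$ occurs at least $r$ times. The residue at $u=k$ involves only derivatives of order less than $r$. So it is $e^{kt}$ times a polynomial of degree less than $r$ in $t$, divisible by $\prod_{j=1}^k(k-jz)$. Since $\phi_\rho=\sum_\tau\chi^\tau_\rho\psi_\tau$, this proves (ii) and the bound in (i).

For the equality, let $\tau\vdash w$ be the rectangle with $d$ rows and $d+k$ columns, with its first row extended. If $\la\subset\tau$ contains the rectangle, the coefficient of $t^{d-1}e^{kt}$ in $F_\la$ is a nonzero multiple of $(1-z)^{d-1}\prod_{c\ne k}(k-zc)$. Otherwise it is zero. Its degree in $z$ is maximal only for $\la=\tau$, so it is not cancelled in \eqref{psi}.

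Lastly only the $\tau$ with $\tau_1>k$ contribute to $e^{kt}$, and $\chi^\tau_\rho$ is a polynomial in the $m_i(\rho)$ of degree at most $w-\tau_1$ by the theory of character polynomials~\cite[Example I.7.14]{Ma}. This is (iii).
\end{proof}

The negative exponents are given by $\phi_\rho(-t)=(-1)^{|\rho|-l(\rho)}\phi_\rho(t)$, a consequence of the homogeneity in Theorem~\ref{walks}.

\section{Commutation}

We return to arbitrary $\al$. Let $X_n$ be the smallest subspace of $V_n$ containing $\fe$ and stable under $\cJ_1,\ldots,\cJ_n$.

\begin{theo}\label{nogo}
Let $n\ge6$. There is a system of weights for which the operators $\cJ_i$ commute on $X_n$ if and only if $\al=2$ or $\al=1/2$. The Coulter-Do operators commute on $X_n$ if and only if $\al=2$.
\end{theo}
\begin{proof}
For $\al=2$ or $1/2$ the balanced operators commute on $V_n$ by \eqref{comm}. For $\al=2$ they coincide with the Coulter-Do operators.

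For the converse we may take $n=6$. Fix any system of weights, and let
\[F=\cJ_6^2\,\cJ_5^2\,\cJ_4\,\fe\in X_6 .\]
We shall compute two values of $[\cJ_3,\cJ_2]F$.

\noindent\textit{First step: two values of $F$.} Five moves can lead from a one-cycle matching $(6\,W)$ to $\fe$ only if all are cuts. The two cuts with root $6$ must leave $6$ fixed. By \eqref{cut} they split $W$ into two nonempty factors, which become cycles. The two cuts with root $5$ then split in the same way the word following $5$ in its cycle. The last cut is possible when the only letters not yet fixed form a cycle of length two containing $4$.

The number $F(6\,W)$ of such choices depends neither on the weights, nor on the bars, nor on the direction of reading. Here are the counts for two words, according to the first splitting.
\[\begin{array}{|c|c|c|c|c|}\hline
W=13524&(1)(5243)&(13)(524)&(513)(24)&(5213)(4)\\\hline
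&2&0&1&0\\\hline\hline
W=15324&(1)(5324)&(51)(324)&(531)(24)&(5321)(4)\\\hline
&1&0&1&0\\\hline
\end{array}\]
For instance $(5243)$ may be split as $(2)(43)$ or as $(24)(3)$, whereas $(5324)$ may only be split as $(3)(24)$. Thus
\begin{equation}\label{values}
F(6\,1\,3\,5\,2\,4)=3,\qquad F(6\,1\,5\,3\,2\,4)=2 .
\end{equation}

\noindent\textit{Second step: the commutator.} Write $\cJ_i=K_i+\be T_i+\be^2G_i+U_i$. Here $U_i$ is a sum over joins, each with its weight diminished by $\be^2$. By \eqref{split} the operators $K_i+\be T_i+\be^2G_i$ commute. A one-cycle matching $\fm$ admits no join, even after a twist. Therefore
\begin{equation}\label{red}
\big([\cJ_3,\cJ_2]F\big)(\fm)=(K_3U_2F)(\fm)-(K_2U_3F)(\fm).
\end{equation}

\noindent\textit{Third step: evaluation.} Consider
\[\fm_0=(2\,4\,6)(1\,3\,5),\qquad\fm_1=(3\,5\,1\,2\,4\,6),\qquad\fm_2=(3\,5\,1\,\bar2\,\bar6\,\bar4).\]
The two joins of $\fm_0$ with root $2$ give $(2\,4\,6\,1\,3\,5)$ and $(2\,4\,6\,\bar1\,\bar5\,\bar3)$. Let $x$ and $y$ be their weights, so that $x+y=\al$.

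Each of $\fm_1,\fm_2$ has two cuts with root $3$. The cut at the letter $2$ gives $\fm_0$. The cut at the letter $1$ leaves $1$ and $2$ in the same cycle, where $U_2F$ vanishes. By \eqref{values},
\[(K_3U_2F)(\fm_1)=(K_3U_2F)(\fm_2)=3(x-\be^2)+2(y-\be^2).\]

The only cut of $\fm_1=(2\,4\,6\,3\,5\,1)$ with root $2$ gives $(3\,5\,2\,4\,6)(1)$. Up to bars, both joins with root $3$ then give $(3\,5\,2\,4\,6\,1)$, where $F=3$. The only cut of $\fm_2=(2\,\bar1\,\bar5\,\bar3\,4\,6)$ with root $2$ gives $(3\,5\,1\,\bar6\,\bar4)(2)$. Up to bars, both joins with root $3$ then give $(3\,5\,1\,6\,4\,2)$, which is $(6\,1\,5\,3\,2\,4)$ read backwards, where $F=2$. Hence
\[(K_2U_3F)(\fm_1)=3(\al-2\be^2),\qquad(K_2U_3F)(\fm_2)=2(\al-2\be^2).\]
Substituting in \eqref{red} we obtain
\[\big([\cJ_3,\cJ_2]F\big)(\fm_1)=\be^2-y,\qquad\big([\cJ_3,\cJ_2]F\big)(\fm_2)=x-\be^2 .\]

\noindent\textit{Final step.} Commutation forces $x=y=\be^2$, hence $\al=2\be^2$, which means $\al=2$ or $1/2$. For the Coulter-Do operators $\{x,y\}=\{1,\be\}$, and $x=y$ forces $\be=1$.
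\end{proof}

\noindent\textit{Remarks: (i)} For $n\ge6$ and $\al\neq2$, the space $X_n$ has therefore no basis of common eigenvectors of the Coulter-Do operators. Both assertions of their conjecture fail, at the first value of $n$ beyond their computations.

\noindent\textit{(ii)} The case $\al=1$ is included. There the Coulter-Do operators extend the classical $J_i$ from permutations to all matchings, and it is the extension which is not commutative.

\section{Action on classes}

Even without commutation one might hope that $f(\cJ_1,\ldots,\cJ_n)\,w_\la=f(A_\la)\,w_\la$, as also conjectured in~\cite{CoD}. This would imply that $f(\cJ_1,\ldots,\cJ_n)$ preserves $Z_n$. We disprove it for a power sum, so that the order of the factors plays no role.

\begin{theo}\label{noaction}
Let $n=12$, and take either the Coulter-Do or the balanced operators. For $\al=1$, and for all but finitely many $\al$, the function $(\cJ_1^6+\cdots+\cJ_{12}^6)\,C_{(4,4,4)}$ is not central.
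\end{theo}

We identify functions on $S_n$ with elements of its group algebra. Such a function is \textit{achiral} if its value is unchanged when any one cycle of the argument is reversed.

\begin{lem}\label{chiral}
Let $S\subset\{1,\ldots,12\}$. Let $x$ be a function on $S_{12}$, invariant under inversion and under conjugation by the stabilizer of $S$. Then reversing a cycle of $\sigma$ does not change $x(\sigma)$, except possibly when $|S|=6$ and $\sigma$ has type $(6,6)$.
\end{lem}
\begin{proof}
Colour the letters according to membership of $S$. A cycle in which one colour occurs at most twice has a colour-preserving reflection, so it is reversed by an allowed conjugation. Outside the exceptional case, all cycles of $\sigma$ but at most one are of this kind. The remaining one is reversed by inverting $\sigma$ and reversing the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noaction}]
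The values of the function are polynomials in $\al$, so it is enough to treat $\al=1$.

\noindent\textit{First step: comparison with $S_{12}$.} Give each matching its selected orientation in the Coulter-Do case, and a uniformly random one in the balanced case. For a function $x$ on $S_{12}$, let $\tilde x(\fm)$ be the mean of $x(\sigma)$, where $\sigma$ is the permutation of the oriented matching.

Since $\be=0$, in both cases $(\cJ_iF)(\fm)$ is the mean of $\sum_{a<i}F(\fm_a)$, where $\fm_a$ results from the move exchanging two entries or two exits. The matching $\fm_a$ inherits an orientation. Its permutation $\sigma_a$ is $(a\,i)\sigma$ if $i$ is unbarred, and $\sigma(a\,i)$ otherwise. So if $x$ commutes with $J_i$,
\begin{equation}\label{defect}
(\cJ_i\tilde x)(\fm)-\widetilde{J_ix}(\fm)=\textrm{mean of}\ \sum_{a<i}\big(\tilde x(\fm_a)-x(\sigma_a)\big).
\end{equation}
The right-hand side vanishes when $x$ is achiral.

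\noindent\textit{Second step: locating the defect.} Let $C$ be the class of type $(4,4,4)$ in $S_{12}$, so that $\tilde C=C_{(4,4,4)}$. Put
\[y_{i,r}=p_r(J_1,\ldots,J_i)\,C,\qquad\textrm{so that}\qquad J_i^rC=y_{i,r}-y_{i-1,r}\quad(r\ge1).\]
By Lemma~\ref{chiral}, $y_{i,r}$ is achiral for $i\ne6$.

Now split the central element $p_r(J_1,\ldots,J_6)$ of the group algebra of $S_6$ according to the set $S$ of letters moved. Lemma~\ref{chiral} applies to each part multiplied by $C$, and shows it to be achiral when $|S|\le5$. For $r\le4$ there is no other part. For $r=5$ the remaining part comes from $J_6^5$, and is the sum $\Gamma$ of the $6$-cycles of $S_6$.

Thus $J_i^rC$ is achiral for $r\le4$, and \eqref{defect} gives $\cJ_i^5\tilde C=\widetilde{J_i^5C}$. At the sixth step, \eqref{defect} can be nonzero only for $i=6$ or $7$. It comes from the term $\pm\Gamma C$ of $J_i^5C$, and from the $\fm_a$ of type $(6,6)$.

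\noindent\textit{Third step: two matchings.} Put $\gamma=(6,1,7,2,8,9)$, $\delta=(3,4,10,5,11,12)$ and
\[\fm_+=(6,1,7,2,8,9,3,4,10,5,11,12),\qquad\fm_-=(6,1,7,2,8,9,\bar3,\overline{12},\overline{11},\bar5,\overline{10},\bar4).\]
A cut of $\fm_\pm$ has type $(6,6)$ only if $a$ is opposite to $i$ on the cycle. The letter opposite to $7$ is $10$ or $11$, so $i=7$ contributes nothing. The letter opposite to $6$ is $3$. This cut gives the same matching for $\fm_+$ and $\fm_-$, with inherited permutations $\gamma\delta$ and $\gamma\delta^{-1}$ respectively, up to inversion. As $p_6(J_1,\ldots,J_{12})C$ is central, we get
\begin{equation}\label{last}
\sum_i(\cJ_i^6\tilde C)(\fm_+)-\sum_i(\cJ_i^6\tilde C)(\fm_-)=(\Gamma C)(\gamma\delta^{-1})-(\Gamma C)(\gamma\delta).
\end{equation}

\noindent\textit{Final step.} For $\sigma=\gamma\delta^{\pm1}$, the number $(\Gamma C)(\sigma)$ counts the $6$-cycles $\tau\in S_6$ such that $\tau\sigma$ has type $(4,4,4)$. Break the cycles of $\sigma$ into arcs, each starting at a letter $\le6$. Both cycles have arcs of lengths $1,2,3$. Call their first letters $u_1,u_2,u_3$ and $v_1,v_2,v_3$ respectively. Then $\sigma$ permutes the arcs according to
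\[\sigma_0=(u_1u_2u_3)(v_1v_2v_3)^{\pm1},\]
and $\tau\sigma$ strings them together according to $\pi=\tau\sigma_0$. The type $(4,4,4)$ arises exactly when $\pi$ is one of
\[\pi_1=(u_2v_2)(u_1u_3)(v_1v_3),\qquad\pi_2=(u_2v_2)(u_1v_3)(u_3v_1).\]
The permutation $\pi_1\sigma_0^{-1}$ is a product of three transpositions, so it is not a $6$-cycle. With the sign $+$, $\pi_2$ conjugates $\sigma_0$ to its inverse, and $\pi_2\sigma_0^{-1}$ is an involution. With the sign $-$, $\pi_2$ commutes with $\sigma_0$. Then $\pi_2\sigma_0^{-1}$ has order $6$ and cube $\pi_2$, so it is a $6$-cycle. Hence \eqref{last} equals $1$, although $\fm_+$ and $\fm_-$ have the same type.
\end{proof}

\noindent\textit{Remarks: (i)} It is stated in~\cite{FHKM} that the operators considered there define an action of symmetric functions on the span of the classes. If this action is understood as the substitution of the balanced operators into $f$, the statement is incompatible with Theorem~\ref{noaction}. It is valid for $\al=2$ and $1/2$, by \eqref{comm} and Theorem~\ref{main}. For the ordered substitution applied to $\fe$, Theorem~\ref{main} gives the Jack values for all $\al$.

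\noindent\textit{(ii)} We have not determined the finite set of exceptions in Theorem~\ref{noaction}. Theorem~\ref{nogo} concerns the operators of Section 2.3, and does not exclude constructions of another nature. Finally our results do not decide the positivity of the structure constants of the $\ta^\la_\mu$, conjectured by Goulden and Jackson~\cite{GJ}. We refer to~\cite{T} for the present state of that problem.

\end{document}
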